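\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbf R}
\newcommand{\IZ}{\mathbf Z}
\newcommand{\IE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The error term in the multiplicative case]{The error term in asymptotic multiplicative Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J13, 11P21; Secondary 11K38, 11L07, 11H46}
\keywords{Multiplicative Diophantine approximation, counting, exponential sums, cut-and-project sets}

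\begin{abstract}
Suppose that $q\|q\alpha\|\|q\beta\|\geq\phi(q)$ for all $q\geq 1$, with $\phi$ non-increasing, and put $V=\eps Q$ and $\delta=\phi(Q)$. Widmer counted the $q\leq Q$ with $\|q\alpha\|\|q\beta\|<\eps$ up to an error $O(\log(1/\eps)(V/\delta)^{2/3})$. For $V\geq\delta^{-2}$ we replace $(V/\delta)^{2/3}$ by $V^{1/4}\delta^{-3/2}+V^{12/37+\eta}\delta^{-5/37}$. The first term dominates for $V\leq\delta^{-18}$, and we show that it is best possible. In mean square over $\eps$ the first term alone suffices for all $V\geq \delta^{-2}$, up to logarithms.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from $x$ to $\IZ$. Given irrational reals $\alpha,\beta$, we measure their multiplicative Diophantine type by a non-increasing function $\phi:[1,\infty)\to(0,1/4]$ with
\begin{equation}\label{type}
q\cdot\|q\alpha\|\cdot\|q\beta\|\geq\phi(q)\qquad(q=1,2,\dots).
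\end{equation}
For positive $\eps,T,Q$ let $M_{\alpha,\beta}(\eps,T,Q)$ be the set of $(p_1,p_2,q)\in\IZ^3$ with
\[
|p_1+q\alpha|\cdot|p_2+q\beta|<\eps,\qquad |p_1+q\alpha|,\ |p_2+q\beta|\leq T,\qquad 0<q\leq Q,
\]
and put
\[
E(\eps,T,Q)=|M_{\alpha,\beta}(\eps,T,Q)|-4\eps Q\bigl(\log(T^2/\eps)+1\bigr).
\]
For $T=1/2$ we are counting the $q\leq Q$ with $\|q\alpha\|\cdot\|q\beta\|<\eps$. We always assume that $Q\geq1$ and $\log(T^2/\eps)\geq2$, and we abbreviate
\[
V=\eps Q,\qquad \delta=\phi(Q).
\]
Widmer \cite[Theorem 1.1]{W} proved that
\begin{equation}\label{widmer}
|E(\eps,T,Q)|\leq 3^{28}(1+2T)^2\log(T^2/\eps)\,(V/\delta)^{2/3}.
\end{equation}
For bounded $T$ this is an asymptotic formula as $V\delta^2\to\infty$. We improve it throughout that range. Implied constants are absolute, apart from a dependence shown by subscripts.

\begin{theorem}\label{main}
Suppose that \eqref{type} holds and that $V\geq\delta^{-2}$. Then for every $\eta>0$
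\[
E(\eps,T,Q)\ll_\eta(1+T+\eps)\log\Bigl(\frac{T^2}{\eps}\Bigr)\Bigl(\frac{V^{1/4}}{\delta^{3/2}}+\frac{V^{12/37+\eta}}{\delta^{5/37}}\Bigr).
\]
\end{theorem}

For $\eta\leq 1/3$ both terms in the last bracket are at most $(V/\delta)^{2/3}$, and $1+T+\eps\leq(1+2T)^2$. Note that $12/37<1/3$. Taking $\eta=1/666$, we see that the second term may be dropped when $V\leq\delta^{-18}$. On average over $\eps$ it can always be dropped, at the cost of logarithms.

\begin{theorem}\label{mean}
Suppose that \eqref{type} holds and that $V\geq\delta^{-2}$. Then
\begin{multline*}
\Bigl(\int_{1/2}^1\sup_{0<u\leq1}|E(t\eps,T,uQ)|^2dt\Bigr)^{1/2}\\
\ll(1+T+\eps)\log\Bigl(\frac{T^2}{\eps}\Bigr)\Bigl(\frac{V^{1/4}}{\delta^{3/2}}+\frac{V^{1/4}(\log V)^2}{\delta^{1/4}}\Bigr).
\end{multline*}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that \eqref{type} holds with $\phi(q)=q^{-o(1)}$, and let $\eta>0$. Then
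\[
|\{1\leq q\leq Q;\ \|q\alpha\|\cdot\|q\beta\|<\eps\}|=4\eps Q(1-\log(4\eps))+O_{\phi,\alpha,\beta,\eps,\eta}(Q^{\theta+\eta})
\]
holds with $\theta=12/37$ for every $\eps\in(0,1/30]$, and with $\theta=1/4$ for almost every such $\eps$.
\end{corollary}

The corollary applies to almost all pairs, by the Borel--Cantelli lemma. By Schmidt's theorem \cite{S} it applies to all algebraic pairs for which $1,\alpha,\beta$ are linearly independent over $\mathbf Q$. In these cases \eqref{widmer} gives $\theta=2/3$.

Our last theorem shows that the term $V^{1/4}\delta^{-3/2}$ cannot be reduced, and that the restriction $V\geq\delta^{-2}$ is natural.

\begin{theorem}\label{sharp}
There is an absolute constant $C$ with the following property. Let $Q\geq C$ be an integer, let $Q^{-1/2}\leq\delta\leq(C\log Q)^{-2}$ and $0<\eps\leq1/30$, and put $V=\eps Q$. In each of the two cases below there are irrational $\alpha,\beta$, and a function $\phi$ satisfying \eqref{type} and $\phi(Q)=\delta$, for which the stated bound holds.
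\begin{enumerate}
\item[(a)] If $V\geq\delta^{-2}$, then $\int_{1/2}^1|E(t\eps,1/2,Q)|\,dt\gg V^{1/4}\delta^{-3/2}$.
\item[(b)] If $C\delta\leq V\leq\delta^{-2}(\log Q)^{-4}$, then $E(\eps,1/2,Q)\gg(V/\delta)^{2/3}$.
\end{enumerate}
\end{theorem}

The pair depends on $Q,\eps,\delta$, as is appropriate for bounds that are uniform in the pair. Thus, for $T=1/2$ and $\delta$ as in Theorem \ref{sharp}, the following are optimal up to the factor $\log(1/\eps)$: Widmer's bound in case (b), Theorem \ref{main} for $V\leq\delta^{-18}$, and Theorem \ref{mean} for all $V\geq\delta^{-2}$.

One expects that Theorem \ref{main} holds with $V^{1/4+\eta}\delta^{-3/2}$ in the last bracket for all $V$. We do not prove this. When $\alpha,\beta$ are very close to rationals with denominator $Q+1$, one is counting points of a planar lattice under a hyperbola. So the question is of the same kind as Dirichlet's divisor problem, where the exponent $1/4$ is conjectural.

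Fregoli \cite[Proposition 1.2]{F} extended \eqref{widmer} to systems of linear forms; for two numbers his error term has the same order as \eqref{widmer}. Bj\"orklund, Fregoli and Gorodnik \cite{BFG} obtained almost sure asymptotics for the related problem in which $q\|q\alpha\|\|q\beta\|$ is restricted. For visits of $(q\alpha,q\beta)$ to a fixed convex set with positively curved boundary, Brandolini, Colzani, Gigante and Travaglini \cite{BCGT} proved the error bound $O(Q^{1/3}\log Q)$ when $1,\alpha,\beta$ is a basis of a cubic field. Dolgopyat and Fayad \cite{DF} showed that $Q^{1/4}$ is the typical size for random data.

Like Widmer, we dissect the counting domain and normalise the pieces by diagonal maps. We then pass to the dual lattice by Poisson summation and Mahler's transference theorem; Chow and Technau \cite{CT} combine these tools for smooth counts in boxes. The relevant frequencies form a planar cut-and-project set. See \cite{KL,HL} for Poisson summation in counting problems for such sets. Estimating the dual sum trivially would give the exponent $1/3$. To go further we adapt the two-dimensional van der Corput method (see \cite{GK}) to this aperiodic set. For $\IZ^2$ that method gave the exponent $12/37$ in the work of Chen \cite{Ch} on the circle problem and of Kolesnik \cite{Ko} on the divisor problem. Smaller exponents are known for $\IZ^2$ \cite{H}, but their proofs use its automorphisms. Theorem \ref{mean} is an analogue of Cram\'er's mean square estimate for the classical problems.

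\section{Prerequisites}

We write $e(x)=\exp(2\pi ix)$, $\langle x\rangle=1+|x|$ and $\widehat\Psi(\xi)=\int\Psi(x)e(-\xi\cdot x)dx$. For $\xi\in\IR^3$ we put $\xi'=(\xi_1,\xi_2)$.

Let $\lambda_1\leq\lambda_2\leq\lambda_3$ be the successive minima of a lattice $\Gamma\subset\IR^3$ for the maximum norm, and let $\Gamma^*$ be the dual lattice. We need the following standard facts, which include the theorems of Minkowski and Mahler (see \cite[Chapter VIII]{Ca}):
\begin{equation}\label{gon}
\lambda_1\lambda_2\lambda_3\asymp\det\Gamma,\qquad \lambda_3(\Gamma)\lambda_1(\Gamma^*)\ll1,\qquad |\Gamma\cap[-1,1]^3|\ll\prod_i(1+\lambda_i^{-1}).
\end{equation}
Moreover, $\Gamma$ has a fundamental parallelepiped of diameter $O(\lambda_3)$.

We also use three estimates for oscillatory integrals \cite[Lemmas 3.1, 3.2 and 3.4]{GK}. Let $g$ be smooth and real on an interval $J\subset[1/4,2]$, and let $F>0$. If $g'$ is monotonic and $|g'|\gg F$, then $\int_Je(g)\ll F^{-1}$. If $|g''|\gg F$, then $\int_Je(g)\ll F^{-1/2}$. Finally, suppose that $g''\gg F$, that $g''',g''''\ll F$, and that $g'(x_0)=0$ for some $x_0\in J$ at distance $d>0$ from the nearer endpoint. Then
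\begin{equation}\label{stat}
\int_Je(g(x))dx=\frac{e(g(x_0)+1/8)}{\sqrt{g''(x_0)}}+O\Bigl(\frac1{Fd}\Bigr).
\end{equation}

Until the end of Section \ref{secmean} we assume \eqref{type} and $V\geq\delta^{-2}\geq16$, and we put
\[
\tau=1+T+\eps,\qquad N=(V/\delta)^{1/2},\qquad B=\tau V^{1/4}\delta^{-3/2}+\tau N^{1/2}\log V.
\]

\section{Dissecting the counting domain}

Let $t\in[1/2,1]$ and $u\in(0,1]$, and set
\begin{align*}
\Lambda&=\{(p_1+q\alpha,p_2+q\beta,q);\ p_1,p_2,q\in\IZ\},\\
Z&=\{(x,y,z);\ |xy|<t\eps,\ |x|,|y|\leq T,\ 0<z\leq uQ\}.
\end{align*}
Then $E(t\eps,T,uQ)=|\Lambda\cap Z|-\Vol Z$. We cut $Z$ into the central piece $|x|\leq t\eps/T$ and the outer pieces
\[
\max\{X/2,\,t\eps/T\}<|x|\leq X,\qquad X=T,\ T/2,\ T/4,\dots,\quad X>\eps/(2T).
\]
There are $O(\log(T^2/\eps))$ pieces. To the central piece we attach $X=\eps/T$, and in all cases we put $Y=\eps/X$. Then $X,Y\leq2T$, so that
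\begin{equation}\label{XY}
\max\{1,X\}\max\{1,Y\}\leq2\tau.
\end{equation}

Fix a piece and apply the map $\diag(1/X,1/Y,1/Q)$. It sends $\Lambda$ to a lattice $L$ of determinant $1/V$, independent of $t$ and $u$. It sends the piece to a set $\cP$. Up to boundary points, $\cP$ is the box $[-t,t]\times[-1,1]\times I$ for the central piece, and
\begin{equation}\label{piece}
\{(x,y,z);\ |x|\in J,\ |xy|\leq t,\ z\in I\}
\end{equation}
for an outer piece. Here $I=[0,u]$ and $J=[\max\{1/2,t\eps/(TX)\},1]$. Empty pieces are ignored. The error $E(t\eps,T,uQ)$ is the sum over all pieces of
\[
D=|L\cap\cP|-V\Vol\cP .
\]
From now on $\Gamma=L^*$, so that $\det\Gamma=V$.

\section{Controlling the dual lattices}

The first lemma is a variant of \cite[Lemma 5.1]{W}.

\begin{lemma}\label{first}
If $R_1\geq X$, $R_2\geq Y$ and $R_3\geq1$, then
\[
\lambda_1(\diag(R_1,R_2,R_3)L)\geq\min\{1,(R_1R_2R_3\delta/V)^{1/3}\}.
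\]
\end{lemma}
\begin{proof}
A non-zero vector of norm less than $1$ comes from a triple with $|p_1+q\alpha|<1$, $|p_2+q\beta|<1$ and $|q|<Q$. Hence $q\neq0$. By \eqref{type} the product of its coordinates has modulus at least $R_1R_2R_3\delta/V$.
\end{proof}

\begin{lemma}\label{count}
Let $R_1,R_2,R_3\geq1$ and $W=\tau R_1R_2R_3/V$. The number of non-zero $\xi\in\Gamma$ with $|\xi_i|\leq R_i$ for all $i$ is $O(W+(W/\delta^2)^{1/3})$. In particular there are none unless $W\gg\delta^2$.
\end{lemma}
\begin{proof}
Replace $R_1,R_2$ by $\max\{R_1,X\}$, $\max\{R_2,Y\}$. By \eqref{XY} the new value $W_0$ of $R_1R_2R_3/V$ is at most $2W$. Let $\lambda_i$ be the minima of $\diag(R_1,R_2,R_3)^{-1}\Gamma$, which has determinant $1/W_0$. Lemma \ref{first} and \eqref{gon} give $\lambda_3\ll1+(W_0\delta)^{-1/3}$. If there is a point to count then $\lambda_1\leq1$, and the number of points is
\[
\ll\frac1{\lambda_1}+\frac1{\lambda_1\lambda_2}+\frac1{\lambda_1\lambda_2\lambda_3}\ll W_0(1+\lambda_3)^2\ll W_0+W_0^{1/3}\delta^{-2/3}.\qedhere
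\]
\end{proof}

\begin{lemma}\label{net}
Suppose that $\tau\leq V^{1/4}$.
\begin{enumerate}
\item[(i)] Each translate of $[0,1/N]^2\times[0,1]$ contains $O(1)$ points of $L$.
\item[(ii)] Each translate of $[0,N]^2\times[0,1]$ contains $O(N^2/V)$ points of $\Gamma$.
\item[(iii)] There is an absolute constant $c$ such that for each $y\in\IR^2$ some $\xi\in\Gamma$ satisfies $|\xi'-y|\leq cN$ and $|\xi_3|\leq c$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $X,Y\leq2\tau\leq N$. So Lemma \ref{first} gives $\lambda_1(\diag(N,N,1)L)\geq1$, whence (i). By \eqref{gon} the dual lattice $\diag(1/N,1/N,1)\Gamma$ has a fundamental parallelepiped of bounded diameter. Its volume is $V/N^2$, and (ii) and (iii) follow.
\end{proof}

\section{Applying Poisson summation}\label{secpoisson}

Fix an even smooth function $\rho_0\geq0$ with integral $1$ and support in $[-1/100,1/100]$. Put $\rho(x,y,z)=\rho_0(x)\rho_0(y)\rho_0(z)$. Let $1\leq K\leq V$ and $\rho_K=K^3\rho(K\,\cdot)$.

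For an outer piece, define $\cP^\pm$ as in \eqref{piece}, with $t$ replaced by $t(1\pm1/(2K))$ and with the endpoints of $I$ and $J$ moved outwards, respectively inwards, by $1/(50K)$. For the central piece, move all faces of the box by $1/(50K)$. Then
\[
\one_{\cP^-}*\rho_K\leq\one_\cP\leq\one_{\cP^+}*\rho_K,\qquad \Vol(\cP^+\setminus\cP^-)\ll1/K.
\]
Poisson summation gives
\begin{equation}\label{poisson}
|D|\ll\frac VK+V\sum_\pm\Bigl|\sum_{\xi\in\Gamma\setminus\{0\}}\widehat\one_{\cP^\pm}(\xi)\widehat\rho(\xi/K)\Bigr|.
\end{equation}

In the rest of this section $t,I,J$ denote the parameters of $\cP^\pm$. Thus $t\in[1/4,3/2]$, $I\subset[-1,2]$ and $J\subset[1/4,2]$. For an outer piece we have $\widehat\one_{\cP^\pm}(\xi)=\widehat\one_I(\xi_3)A(\xi')$, where
\[
A(\xi')=\int_J\frac{2\cos(2\pi\xi_1x)\sin(2\pi t\xi_2/x)}{\pi\xi_2}dx
=\frac1{\pi\xi_2}\sum_\pm\operatorname{Im}\int_Je\Bigl(\frac{t\xi_2}x\pm\xi_1x\Bigr)dx.
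\]
This is even in $\xi_1$ and in $\xi_2$. The function $\widehat\one_I$ and each of its derivatives are $O(\langle\xi_3\rangle^{-1})$.

Call $\xi$ \emph{curved} if the piece is an outer one, $|\xi_1|\geq1$, and $1/64\leq|\xi_2/\xi_1|\leq64$. Then
\begin{equation}\label{decay}
\widehat\one_{\cP^\pm}(\xi)\ll\begin{cases}|\xi_1|^{-3/2}\langle\xi_3\rangle^{-1}&\text{if $\xi$ is curved},\\ (\langle\xi_1\rangle\langle\xi_2\rangle\langle\xi_3\rangle)^{-1}&\text{otherwise.}\end{cases}
\end{equation}
The first bound is the second derivative test. The second is clear for the box. For an outer piece it follows by partial integration if $|\xi_2|\leq64$. If $|\xi_2|>64$ it follows from the first derivative test, since $1/16\leq t/x^2\leq24$ on $J$.

\begin{lemma}\label{trivial}
Let $1\leq F_0\leq\infty$. The $\xi$ that are not curved contribute $O(\tau V^{1/4}\delta^{-3/2})$ to \eqref{poisson}. The curved $\xi$ with $|\xi_1|<F_0$ contribute
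\[
\ll\tau V^{1/4}\delta^{-3/2}+\tau\min\{F_0,K\}^{1/2}\log V.
\]
\end{lemma}
\begin{proof}
Group the $\xi$ according to the powers of two $R_i$ with $R_i/2<\max\{1,|\xi_i|\}\leq R_i$. Put $\Pi=R_1R_2R_3$ and $\Pi_0=V\delta^2/\tau$. By Lemma \ref{count} a group is empty unless $\Pi\gg\Pi_0$, and it has $O(\tau\Pi/V+(\Pi/\Pi_0)^{1/3})$ elements. The bounds in \eqref{decay} are $O(\Pi^{-3/4}R_3^{-1/4})$, with $R_1\asymp R_2$, and $O(\Pi^{-1})$ respectively.

Summed over all groups with a given $\Pi$, these bounds give $O(\Pi^{-3/4}+\Pi^{-1}\log^2(2\Pi))=O(\Pi^{-3/4})$. So the term $(\Pi/\Pi_0)^{1/3}$ contributes
\[
\ll V\sum_{\Pi\gg\Pi_0}\Pi^{-3/4}(\Pi/\Pi_0)^{1/3}\ll V\Pi_0^{-3/4}\leq\tau V^{1/4}\delta^{-3/2}.
\]
For the term $\tau\Pi/V$ we use $\widehat\rho(\xi/K)\ll\prod_i\langle R_i/K\rangle^{-1}$. The $\xi$ that are not curved give $O(\tau\log^3V)=O(\tau V^{1/4})$. The curved ones give
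\[
\ll\tau\sum_{R_1\leq2F_0}\sum_{R_3}R_1^{1/2}\langle R_1/K\rangle^{-1}\langle R_3/K\rangle^{-1}\ll\tau\min\{F_0,K\}^{1/2}\log V.\qedhere
\]
\end{proof}

For the central piece take $K=V$. If $\tau>V^{1/4}$ take $K=V^{1/2}$ and $F_0=\infty$, and note that $V/K\leq\tau V^{1/4}$. We obtain
\begin{equation}\label{easy}
D\ll B\qquad\text{if the piece is central or }\tau>V^{1/4}.
\end{equation}
From now on the piece is an outer one and $\tau\leq V^{1/4}$, so Lemma \ref{net} applies. That lemma remains true if we change the signs of the first two coordinates in $L$ and $\Gamma$.

Put $f(x)=\sqrt{x_1x_2}$ and $\cR=[1/64,128]^2$. For $F\geq N$ let
\[
\cD=\{x\in F\cR;\ F\leq x_1<2F,\ \sqrt{tx_2/x_1}\in J\},
\]
which is a convex set. For $j\in\IZ$ we consider sums
\begin{equation}\label{S}
S(F,j)=\sum_{\xi\in\Gamma,\ \xi'\in\cD}b_F(\xi'/F)\,c_j(\xi_3-j)\,e(\pm2\sqrt t f(\xi')).
\end{equation}
Here $b_F$ is smooth on $\cR$, and $c_j$ is smooth with support in $[-1,1]$. Their derivatives of any fixed order are $O(1)$. Neither depends on $t$, and $b_F$ does not depend on $u$.

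\begin{lemma}\label{voronoi}
Put $\omega(F,j)=\langle F/K\rangle^{-100}\langle j\rangle^{-1}\langle j/K\rangle^{-1}$. Then $|D|$ is bounded by a constant times $V/K+B$ plus $O(1)$ expressions
\begin{equation}\label{expr}
V\sum_{F=N,2N,4N,\dots}\ \sum_{j\in\IZ}F^{-3/2}\omega(F,j)|S(F,j)|,
\end{equation}
one for each choice of $\cP^\pm$, of the sign in \eqref{S}, and of sign changes in $\Gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{trivial} with $F_0=N$, and by symmetry, it is enough to treat the curved $\xi$ with $\xi_2>0$ and $F\leq\xi_1<2F$, for $F=N,2N,\dots$. The phase $t\xi_2/x-\xi_1x$ has derivative $\gg F$ in modulus. The phase $t\xi_2/x+\xi_1x$ is stationary at $x_0=\sqrt{t\xi_2/\xi_1}$, and its derivative is $\gg F|x-x_0|$ in modulus. So \eqref{stat} and the derivative tests give
\[
A(\xi')=\frac{t^{1/4}\one_J(x_0)}{\sqrt2\,\pi(\xi_1\xi_2)^{3/4}}\sin\Bigl(4\pi\sqrt tf(\xi')+\frac\pi4\Bigr)+O(F^{-7/4}),
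\]
unless $x_0$ is within $F^{-1/4}$ of an endpoint of $J$. In that case the formula holds with error $O(F^{-3/2})$.

The exceptional $\xi'$ lie within $O(F^{3/4})$ of two rays. By Lemma \ref{net}(ii), among the $O(F^2/V)$ points with $|\xi_3-j|\leq1$ there are $O((F^{3/4}+N)F/V)$ exceptional ones. Hence the errors contribute
\[
\ll\sum_{F,j}\omega(F,j)(F^{1/4}+NF^{-1/2})\ll(K^{1/4}+N^{1/2})\log V\ll B.
\]
In the main term insert a smooth partition of unity $\sum_j\chi(\xi_3-j)=1$, with $\chi$ supported in $[-1,1]$. Since $\widehat\rho_0$ is a Schwartz function, we can write
\[
(\xi_1\xi_2)^{-3/4}\,\widehat\one_I(\xi_3)\widehat\rho(\xi/K)\chi(\xi_3-j)=F^{-3/2}\omega(F,j)b_F(\xi'/F)c_j(\xi_3-j)
\]
with $b_F$ and $c_j$ as described.
\end{proof}

\section{Controlling a Hessian}

We shall difference $f$ three times. The Hessian of the result can be singular, but the next lemma shows that this is harmless on average. For a vector $y$ let $\partial_y=y\cdot\nabla$.

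\begin{lemma}\label{hess}
Let $e_1,e_2\in\IR^2$ be unit vectors, and let $H(x,y)$ be the Hessian matrix of $\partial_y\partial_{e_1}\partial_{e_2}f$ at $x$. For $0<s<1$ we have
\[
\int_\cR\int_{|y|\leq1}|\det H(x,y)|^{-s}\,dy\,dx\ll_s1.
\]
\end{lemma}
\begin{proof}
The determinant is a binary quadratic form in $y$. Let $\Delta(x)$ be its discriminant. In suitable orthonormal coordinates the form is $\pm\mu_1^2y_1^2\pm\mu_2^2y_2^2$ with $\mu_1,\mu_2\geq0$. Its modulus is at least $\bigl|\mu_1|y_1|-\mu_2|y_2|\bigr|\cdot\mu_2|y_2|$. Hence the inner integral is $\ll_s(\mu_1\mu_2)^{-s}\asymp|\Delta(x)|^{-s/2}$.

Use coordinates $U,W$ with $x=(U+W,U-W)$, so that $f=\sqrt{U^2-W^2}$, and write $(U,W)=\varrho(\cosh\vartheta,\sinh\vartheta)$. We claim that $\Delta$ vanishes to order at most two in $\vartheta$, for all non-zero $e_1,e_2$. Granting this, compactness gives
\[
|\Delta|+|\partial_\vartheta\Delta|+|\partial_\vartheta^2\Delta|\gg1
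\]
on $\cR$, uniformly in the unit vectors $e_1,e_2$. For fixed $\varrho$, the range of $\vartheta$ then splits into $O(1)$ intervals on each of which one of these three terms is $\gg1$. So $|\Delta|\leq\mu$ only on a set of measure $O(\mu^{1/2})$, and the lemma follows.

To prove the claim, note that $f$ is homogeneous and invariant under hyperbolic rotations. So we may work at $(U,W)=(1,0)$, provided we replace $e_i$ by its image $(a_i,b_i)$ under the rotation through $-\vartheta$. Then $da_i/d\vartheta=-b_i$ and $db_i/d\vartheta=-a_i$. Put
\[
a=a_1a_2,\quad b=a_1b_2+a_2b_1,\quad z=b_1b_2,\quad c=2a+3z,\quad m=a-z,\quad n=b^2-4az.
\]
Then $(a,b,z)\neq0$, the numbers $m,n$ do not depend on $\vartheta$, and
\[
dz/d\vartheta=-b,\qquad d^2z/d\vartheta^2=2(a+z).
\]
The terms of degree five in the Taylor series of $\sqrt{(1+U)^2-W^2}$ are $(4U^3W^2+3UW^4)/8$. Applying $a\partial_U^2+b\partial_U\partial_W+z\partial_W^2$ gives half of the cubic form
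\[
2zU^3+6bU^2W+3cUW^2+3bW^3.
\]
Thus $\det H$ is proportional to $(2zc-4b^2)y_1^2-4aby_1y_2+(6b^2-c^2)y_2^2$. Up to a non-zero factor independent of $\vartheta$, its discriminant is
\[
zc^3+b^2(2a^2-6zc-2c^2+12b^2)=p(z),
\]
where
\[
p(z)=5z^4+30mz^3+(36m^2+18n)z^2+(48mn-16m^3)z+12n^2-6m^2n.
\]

Suppose first that $b=0$ and $p(z)=0$, so that $zc=0$. If $z=0$ then $p'(z)=-16a^3\neq0$. If $c=0$ then $p'(z)=8(a+z)a^2\neq0$. In both cases $a+z\neq0$. So the second $\vartheta$-derivative of $p(z)$, which equals $2(a+z)p'(z)$, is not zero.

Now suppose that $b\neq0$. Then we need only show that $z$ is not a triple root of $p$. The equation $p''(z)=0$ reads $3n=-(5z^2+15mz+6m^2)$. Substituting this in $p(z)=p'(z)=0$ gives
\begin{align*}
25z^4+180mz^3+450m^2z^2+474m^3z+180m^4&=0,\\
20z^3+85mz^2+120m^2z+56m^3&=0.
\end{align*}
Modulo $3$ these forms are $z^4$ and $2z^3+mz^2+2m^3$, which are coprime. So their resultant is not zero, and $z=m=0$. Then $n=0$ and $b=0$, a contradiction.
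\end{proof}

\section{Applying Weyl differencing}

\begin{lemma}\label{expsum}
If $N\leq F\leq N^{15/11}$ and $\eta>0$, then
\[
S(F,j)\ll_\eta\frac{F^{2+\eta}}V\Bigl(\frac{N^5}{F^4}\Bigr)^{1/15}.
\]
\end{lemma}
\begin{proof}
Put $P=F^2/V$ and $G=(F^4/N^5)^{1/15}$. Lemma \ref{net}(ii) gives $S(F,j)\ll P$, so we may assume $G\geq1$. Set $R_1=NG$, $R_2=NG^2$ and $R_3=NG^4$. Then
\begin{equation}\label{R}
R_1R_2R_3^3=F^4,\qquad R_3\leq FG^{-8};
\end{equation}
the inequality is equivalent to $F\leq N^{15/11}$.

\emph{Step 1: differencing.} By Lemma \ref{net}(iii), choose for each $n\in\IZ^2$ a point $\gamma(n)\in\Gamma$ with $|\gamma(n)'-4cNn|\leq cN$ and $|\gamma(n)_3|\leq c$. Let $v_1,v_2,v_3$ be independent random vectors, where $v_i=\gamma(n)-\gamma(n^*)$ and $(n,n^*)$ is a uniformly chosen pair of distinct points of $\{0,\dots,\lceil R_i/N\rceil\}^2$. Then $N\ll|v_i'|\ll R_i$, and $v_i'$ lies in any given disc of radius $N$ with probability $O(N^2/R_i^2)$. In particular
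\begin{equation}\label{neg}
\IE|v_i'|^{-1/2}\ll R_i^{-1/2}.
\end{equation}

Let $\Phi$ be a bounded function on $\Gamma$, supported where $\xi'\in F\cR$ and $|\xi_3-j|\leq1$. Write $\sum_\xi\Phi(\xi)=\sum_\xi\IE_n\Phi(\xi+\gamma(n))$. Only $O(P)$ values of $\xi$ contribute, so Cauchy's inequality gives
\[
\Bigl|\frac1P\sum_\xi\Phi(\xi)\Bigr|^2\ll\frac{N^2}{R_i^2}+\IE\Bigl|\frac1P\sum_\xi\Phi(\xi+v_i)\overline{\Phi(\xi)}\Bigr|.
\]
Applying this for $i=1,2,3$ in turn, we find
\begin{equation}\label{weyl}
(|S(F,j)|/P)^8\ll G^{-8}+\IE|S_v|/P,\qquad S_v=\sum_{\xi\in\Gamma,\ \xi'\in\cD_v}a_v(\xi)e(g(\xi')).
\end{equation}
Here $\cD_v$ is the convex set of $x$ such that $x+\sum_is_iv_i'\in\cD$ for all $s_i\in[0,1]$. The amplitude $a_v$ is a product of eight translates of the amplitude in \eqref{S} or of its conjugate. The phase is
\[
g(x)=\pm2\sqrt t\int_{[0,1]^3}(\partial_{v_1'}\partial_{v_2'}\partial_{v_3'}f)\Bigl(x+\sum_is_iv_i'\Bigr)ds_1ds_2ds_3.
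\]
Define $r$ by $r^{-2}=|v_1'||v_2'|R_3/F^4$. On $\cD_v$ the derivatives of $g$ of order $k\geq2$ are $O(r^{-2}F^{2-k})$. By \eqref{R} and \eqref{neg},
\begin{equation}\label{r}
R_3\ll r\ll R_3G^{3/2}\ll F,\qquad \IE r\ll R_3\leq FG^{-8}.
\end{equation}

\emph{Step 2: linearising the phase.} Fix a smooth function $\psi$ with integral $1$ supported in the unit disc. Insert $1=r^{-2}\int\psi((\xi'-x)/r)dx$ in $S_v$. The $x$ within distance $r$ of the boundary of $\cD_v$ form a set of measure $O(rF)$. By Lemma \ref{net}(ii) they contribute $O(rF/V)$. For the other $x\in\cD_v$ consider
\[
\xi\mapsto\psi((\xi'-x)/r)\,a_v(\xi)\,e(g(\xi')-\nabla g(x)\cdot\xi').
\]
This function is supported in a box with sides $2r,2r,2$. Its derivatives of order $k$ in $\xi'$, and of any fixed order in $\xi_3$, are $O(r^{-k})$. Poisson summation over $\Gamma$ therefore gives
\begin{equation}\label{lin}
S_v\ll\frac{rF}V+\frac1V\sum_{m\in L}\langle m_3\rangle^{-2}\int_{\cD_v}\langle r(m'-\nabla g(x))\rangle^{-7}dx.
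\end{equation}

\emph{Step 3: linearising the gradient.} Put $\kappa=G^{-4}+(r/F)^{1/2}\ll1$. For a real symmetric matrix $H$ with eigenvalues $\sigma_1,\sigma_2$ let
\[
w(H)=\min\{1,\kappa/|\sigma_1|\}\min\{1,\kappa/|\sigma_2|\}.
\]
This changes by at most a bounded factor when $H$ changes by $O(\kappa)$. Also $w(H)\leq(\kappa^2/|\det H|)^s$ for $0<s<1$.

Divide $F\cR$ into equal squares of side $d\asymp r/\kappa$; note that $d/F\ll\kappa$. For a square $\cS$ meeting $\cD_v$, fix $x_0\in\cS\cap\cD_v$, and let $r^{-2}H_\cS$ be the Hessian of $g$ at $x_0$. We have $r^{-2}d^2/F\ll1/r$ and $r^{-2}d\ll G^4/R_3=1/N$. So for $x\in\cS\cap\cD_v$,
\[
\nabla g(x)-\nabla g(x_0)=r^{-2}H_\cS(x-x_0)+O(1/r)=O(1/N).
\]
Hence the integrand in \eqref{lin} is
\[
\ll\langle N(m'-\nabla g(x_0))\rangle^{-3}\,\bigl\langle r(m'-\nabla g(x_0))-r^{-1}H_\cS(x-x_0)\bigr\rangle^{-4}.
\]
Integrating along the eigenvectors of $H_\cS$, we see that the second factor has integral $O(d^2w(H_\cS))$ over $\cS$. By Lemma \ref{net}(i), the sum over $m\in L$ of $\langle m_3\rangle^{-2}$ times the first factor is $O(1)$.

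Put $e_i=v_i'/|v_i'|$ for $i=1,2$, and $y=v_3'/R_3$. Since $(d+R_3)/F\ll\kappa$, the homogeneity of $f$ gives
\[
H_\cS=\pm2\sqrt t\,H(x/F,y)+O(\kappa)\qquad(x\in\cS),
\]
in the notation of Lemma \ref{hess}. Summing over the squares, we conclude that
\[
|S_v|/P\ll\kappa^2+\int_\cR w(H(x,y))dx.
\]

\emph{Step 4: averaging.} Fix $v_1$ and $v_2$, which fixes $\kappa$. The vector $y$ is bounded, and it lies in any disc of radius $G^{-4}\leq\kappa$ with probability $O(G^{-8})$. As $H(x,y)$ is linear in $y$, the mean over $v_3$ of the last integral is
\[
\ll\int_\cR\int_{|y|\ll1}w(H(x,y))\,dy\,dx\ll_s\kappa^{2s},
\]
by Lemma \ref{hess}. By \eqref{r} we have $\IE\kappa^2\ll G^{-8}$, so $\IE|S_v|/P\ll_sG^{-8s}$. Now \eqref{weyl} gives $S(F,j)\ll_sPG^{-s}$. Since $G\leq F$, the lemma follows on taking $s$ close to $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume $\eta<1$. Take $t=u=1$. As there are $O(\log(T^2/\eps))$ pieces, it suffices to prove
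\begin{equation}\label{goal}
D\ll_\eta\tau V^{1/4}\delta^{-3/2}+\tau V^{12/37+\eta}\delta^{-5/37}.
\end{equation}
Since $\delta^{-1/4}\log V\leq\delta^{-1/2}+\log^2V$, the quantity $B$ satisfies this bound. By \eqref{easy} we may therefore assume that Lemma \ref{voronoi} applies. Choose
\[
K=V^{25/37}\delta^{5/37}.
\]
Then $1\leq K\leq V$, $K\leq N^{50/37}$, and
\[
V/K=N^{1/3}K^{7/30}=V^{12/37}\delta^{-5/37}.
\]
By Lemma \ref{expsum}, with $\eta/2$ in place of $\eta$, the terms of \eqref{expr} with $F\leq N^{15/11}$ contribute
\[
\ll_\eta N^{1/3}\sum_{F,j}\omega(F,j)F^{7/30+\eta/2}\ll N^{1/3}K^{7/30+\eta/2}\log V\ll_\eta V^{12/37+\eta}\delta^{-5/37}.
\]
If $F>N^{15/11}$ then $K\leq F^{110/111}$. Using $S(F,j)\ll F^2/V$, we see that these terms contribute $\ll\sum_FF^{1/2-100/111}\log V\ll\log V$. This proves \eqref{goal}.\qed

\section{Proof of Theorem \ref{mean} and Corollary \ref{cor}}\label{secmean}

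By Minkowski's inequality it suffices to show, for each piece, that $\sup_u|D|$ has norm $O(B+N^{1/2}\log^2V)$ in $L^2([1/2,1],dt)$. By \eqref{easy} we may assume that Lemma \ref{voronoi} applies, and we take $K=V$. Recall that in \eqref{S} the parameter $t$ stands for $t(1\pm1/(2K))$.

Writing $c_j(s)=-\int_s^1c_j'(y)dy$, we get
\[
\sup_u|S(F,j)|\ll\int_{-1}^1|S_y|dy.
\]
Here $S_y$ is the sum \eqref{S} with $c_j$ replaced by $\one_{[-1,y]}$, and it does not depend on $u$. For fixed $\xi$, the $t$ for which $\xi'\in\cD$ form a union of $O(1)$ intervals. Expanding the square and integrating gives
\[
\int_{1/2}^1|S_y|^2dt\ll\sum_{\xi,\zeta}\langle f(\xi')-f(\zeta')\rangle^{-1},
\]
where $\xi$ and $\zeta$ run over the $O(F^2/V)$ points of $\Gamma\cap(F\cR\times[j-1,j+1])$.

The part of $F\cR$ on which $f$ lies in a given interval of length $N$ is covered by $O(F/N)$ squares of side $N$. By Lemma \ref{net}(ii) it accounts for $O(NF/V)$ points $\zeta$. So for fixed $\xi$ the sum over $\zeta$ is
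\[
\ll\frac{NF}V\Bigl(1+\frac{\log(2F/N)}N\Bigr)\ll\frac{NF}V\langle F/V\rangle.
\]
Thus $\sup_u|S(F,j)|$ has norm $O(F^{3/2}N^{1/2}V^{-1}\langle F/V\rangle)$. The supremum over $u$ of \eqref{expr} therefore has norm
\[
\ll N^{1/2}\sum_{F,j}\omega(F,j)\langle F/V\rangle\ll N^{1/2}\log^2V.
\]
This proves Theorem \ref{mean}.

In Corollary \ref{cor} we have $V\geq\delta^{-2}$ for large $Q$, so the first assertion follows from Theorem \ref{main}. For the second, fix $\eps_0\leq1/30$ and apply Theorem \ref{mean} with $Q=2^k$. For large $k$, the set of $t\in[1/2,1]$ with
\[
\sup_u|E(t\eps_0,1/2,2^ku)|>2^{k(1/4+\eta)}
\]
has measure at most $2^{-k\eta}$. Now apply the Borel--Cantelli lemma, and let $\eps_0$ run through the numbers $2^{-l}/30$, $l\geq0$.\qed

\section{Proof of Theorem \ref{sharp}}

Let $a$ be an integer with $10\leq a\leq Q$, let $b=a+1$, and let $0<\kappa\leq1/(10Q)$. Choose $\theta$ uniformly at random in $[0,1]$ and put
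\[
(\alpha,\beta)=(b\theta+\kappa/a,\,-a\theta),\qquad\text{so that}\qquad a\alpha+b\beta=\kappa.
\]

\begin{lemma}\label{random}
There is an absolute constant $C_0$ such that the following holds. If $a^2\kappa\geq C_0\delta^2$ and $\delta\leq(C_0\log Q)^{-2}$, then with probability at least $3/4$ the numbers $\alpha,\beta$ are irrational and satisfy \eqref{type} for some $\phi$ with $\phi(Q)=\delta$.
\end{lemma}
\begin{proof}
Let $1\leq q\leq Q$. As $a$ and $b$ are coprime, $(q\alpha,q\beta)$ is uniformly distributed on the closed curve $ax+by\equiv q\kappa$ in $\IR^2/\IZ^2$. In $[-1/2,1/2]^2$ this curve consists of segments $ax+by=\nu$ with $\nu\in q\kappa+\IZ$ and $|\nu|\leq b$, each carrying the measure $dx/b$.

On such a segment, $|xy|<\delta/q$ implies $|x||x-\nu/a|<2\delta/q$. This confines $x$ to a set of length $O(\min\{(\delta/q)^{1/2},a\delta/(q|\nu|)\})$. So the probability that $q\|q\alpha\|\|q\beta\|<\delta$ for some $q\leq Q$ is
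\[
\ll\sum_{q\leq Q}\Bigl(\frac{\delta\log Q}q+\min\Bigl\{\frac{\delta^{1/2}}{aq^{1/2}},\frac\delta{q^2\kappa}\Bigr\}\Bigr)\ll\delta\log^2Q+\Bigl(\frac{\delta^2}{a^2\kappa}\Bigr)^{1/3},
\]
where we split the sum at $q=(\delta a^2/\kappa^2)^{1/3}$. This is at most $1/4$ for large $C_0$. For the remaining $\theta$, outside a countable set, take $\phi(x)=\min\{\delta,\min_{q\leq x}q\|q\alpha\|\|q\beta\|\}$.
\end{proof}

Below, $C_1$ is a large absolute constant, and $C$ is chosen large in terms of $C_1$.

\begin{proof}[Proof of (a)]
Take $\kappa=1/(10Q)$ and $a=\lceil C_1\delta Q^{1/2}\rceil$. Then Lemma \ref{random} applies. Put $F=\sqrt{ab\eps}$, so that $F\asymp C_1\delta V^{1/2}$ and $F\geq C_1$. Fix a smooth non-zero function $w\geq0$ with compact support in $(1/2,1)$, and set
\[
\Omega(s)=w(s/\eps)e(2\sqrt{abs}),\qquad\Phi(x,y)=\Omega(\|x\|\|y\|).
\]
Since $\Omega'\ll F/\eps$, we have
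\begin{equation}\label{test}
\Sigma:=\sum_{q\leq Q}\Phi(q\alpha,q\beta)-Q\widehat\Phi(0)=-\int\Omega'(s)E(s,\tfrac12,Q)ds\ll F\int_{1/2}^1|E(t\eps,\tfrac12,Q)|dt.
\end{equation}

We first bound the Fourier coefficients of $\Phi$ on $\IR^2/\IZ^2$. The weak derivative $\partial_x\partial_y\Phi$ is $O(F^2/\eps)=O(ab)$, and $\Phi$ is supported on a set of measure $O(\eps\log Q)$. Hence
\begin{equation}\label{parseval}
\sum_{k\in\IZ^2}|\widehat\Phi(k)|^2\langle k_1k_2/(ab)\rangle^2\ll\eps\log Q.
\end{equation}
By Cauchy's inequality, $\sum_{k_1k_2\neq0}|\widehat\Phi(k)|\ll F\log Q$. The numbers $\widehat\Phi(k_1,0)=\widehat\Phi(0,k_1)$ are the Fourier coefficients of $2\|x\|^{-1}\int_0^{\|x\|/2}\Omega$. This function vanishes for $\|x\|\leq\eps$, is $O(\eps/\|x\|)$, and has derivative $O(\eps/\|x\|^2)$. So $\sum|\widehat\Phi(k_1,0)|^2\langle\eps k_1\rangle^2\ll\eps$, and $\sum|\widehat\Phi(k_1,0)|\ll1$. Altogether $\sum_k|\widehat\Phi(k)|\ll F\log Q$, and
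\[
\Sigma=\sum_{k\neq0}\widehat\Phi(k)\Theta(k_1\alpha+k_2\beta),\qquad\Theta(s)=\sum_{q\leq Q}e(qs).
\]

If $k\notin\IZ(a,b)$, then $k_1\alpha+k_2\beta$ is uniformly distributed modulo $1$, and the mean of $|\Theta(k_1\alpha+k_2\beta)|$ is $O(\log Q)$. By Markov's inequality we can fix $\theta$ for which the conclusion of Lemma \ref{random} holds and these $k$ contribute $O(F\log^2Q)$.

It remains to treat $k=j(a,b)$. Since $\Phi$ is even, $\widehat\Phi(-k)=\widehat\Phi(k)$; let $j\geq1$. In each quadrant of $[-1/2,1/2]^2$ substitute $|x|=(F/a)r\exp(\vartheta)$ and $|y|=(F/b)r\exp(-\vartheta)$. This gives
\[
\widehat\Phi(ja,jb)=\eps\sum_{\sigma\in\{\pm\cosh,\,\pm\sinh\}}\int_\IR W_\vartheta\bigl(2F(1+j\sigma(\vartheta))\bigr)d\vartheta,
\]
where $W_\vartheta(\lambda)=\int2rw(r^2)e(\lambda r)dr$, taken over the $r>0$ for which $|x|,|y|\leq1/2$. We always have $W_\vartheta(\lambda)\ll\langle\lambda\rangle^{-1}$. So each of the four integrals is $O(\log(2jF)/(jF))$, except when $j=1$ and $\sigma=-\cosh$.

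In that case the range $|\vartheta|>1/2$ gives $O(1/F)$. For $|\vartheta|\leq1/2$ the restriction on $r$ is void, since $\eps\leq1/30$, and $W_\vartheta$ is a fixed Schwartz function $W$. Substituting $y=2\sinh(\vartheta/2)$, we find that the integral is $c_wF^{-1/2}+O(1/F)$, where
\[
c_w=\int_\IR W(-y^2)dy=e(-1/8)\int_0^\infty\sqrt{2r}\,w(r^2)dr\neq0.
\]

Now $\Theta(\kappa)+\Theta(-\kappa)\geq Q$, and $\Theta(j\kappa)\ll Q/|j|$ for $1\leq|j|\leq5Q$. By \eqref{parseval}, the terms with $|j|>5Q$ contribute $O(\log Q)$. Therefore
\[
|\Sigma|\geq|c_w|VF^{-1/2}-O(VF^{-3/4}+F\log^2Q).
\]
The first error is small compared with the main term because $F\geq C_1$. So is the second, because $F^2V^{-1}\log^2Q\ll C_1^2\delta^2\log^2Q$. By \eqref{test} the integral in (a) is $\gg VF^{-3/2}\gg V^{1/4}\delta^{-3/2}$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $a=\lceil C_1(Q\delta^2/\sqrt\eps)^{1/3}\rceil$ and $\kappa=a\sqrt\eps/(2Q)$. Then
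\[
C_1\leq a\leq2C_1(Q\delta)^{1/2},\qquad a^2\kappa\geq C_1^3\delta^2/2,\qquad Q\kappa\leq C_1(V\delta^2)^{1/3}\leq1/10.
\]
So Lemma \ref{random} applies, and we fix any $\theta$ that it provides.

By the box principle, at least $Q\sqrt\eps/(5b)-1$ integers $q\in[1,Q]$ satisfy $\|q\theta\|\leq\sqrt\eps/(4b)$. For each of them $\|q\alpha\|\leq3\sqrt\eps/4$ and $\|q\beta\|\leq\sqrt\eps/4$. As $V\geq C\delta$, it follows that
\[
|M_{\alpha,\beta}(\eps,1/2,Q)|\gg(V/\delta)^{2/3}.
\]
The main term is only $O(V\log Q)=O((V/\delta)^{2/3}(\log Q)^{-1/3})$, and (b) follows.
\end{proof}

\end{document}
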